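# O'Grady's filtration for noncommutative K3 surfaces: a proof of the Shen–Yin conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Yin and Zhao proved that every object $E$ in the derived category of a K3 surface has $c_2(E)$ in the piece of O'Grady's filtration indexed by $\frac12\dim\operatorname{Ext}^1(E,E)$. We prove the extension of this theorem to the K3 category of every smooth cubic fourfold, as conjectured by Shen and Yin. We also obtain a sharper bound for stable objects that move with constant Chern class. As an application, we prove Voisin's conjecture on coisotropic subvarieties for the associated hyper-Kähler moduli spaces.

## 1. Introduction

We work over $\mathbb C$. For an object $E$ of a K3 category, put $d(E)=\frac12\dim\operatorname{Ext}^1(E,E)$.

**Known results.** Let $X$ be a projective K3 surface and $S_\bullet(X)$ O'Grady's filtration on $\mathrm{CH}_0(X)$. Building on work of Huybrechts, O'Grady [OG] and Voisin [V1], Shen, Yin and Zhao [SYZ, Theorem 0.1] proved
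$$c_2(E)\in S_{d(E)}(X)\qquad\text{for all }E\in D^b(X).$$
Li and Zhang [LZ] showed that the induced filtration on moduli spaces agrees with Voisin's filtration by orbit dimension. Chen, Li, Zhang and Zhang [CLZZ] extended both results to twisted K3 surfaces, using a twisted Beauville–Voisin class. All these proofs rely on degeneracy loci on a surface.

Shen and Yin [SY] proposed that the theorem holds for K3 categories with no underlying surface. They made this precise for the Kuznetsov component
$$\mathcal A_Y=\langle\mathcal O,\mathcal O(1),\mathcal O(2)\rangle^\perp\subset D^b(Y)$$
of a smooth cubic fourfold $Y$. For very general $Y$, this is not the derived category of any twisted K3 surface.

Let $h$ be the hyperplane class, $o=h^3/3\in\mathrm{CH}_1(Y)$, and $F$ the variety of lines. A line is *special* if it is rationally equivalent in $F$ to a point of a uniruled divisor. Let $S_i(Y)\subset \mathrm{CH}_1(Y)$ consist of the sums of $i$ special lines and an integer multiple of $o$. Shen and Yin conjectured Theorem A below [SY, Conjecture 0.3]. They proved it for projections of sheaves supported on smooth rational curves of degree at most $4$. To my knowledge it has remained open, even for very general $Y$.

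**New results.** Let $Y$ be any smooth cubic fourfold.

**Theorem A.** *For every $E\in\mathcal A_Y$ we have $c_3(E)\in S_{d(E)}(Y)$.*

Let $\sigma$ be the stability condition on $\mathcal A_Y$ constructed in [BLMS]. Let $M(v)$ be the space of $\sigma$-stable objects of class $v$. It has dimension $2d(v)$, where $d(v)=v^2/2+1$. Theorem A follows from a sharper statement.

**Theorem B.** *Let $v$ be any class and $i\ge0$. If $c_3$ is constant on a subvariety of $M(v)$ of dimension at least $d(v)-i$, then its value lies in $S_i(Y)$.*

**Theorem C.** *Let $v$ be primitive with $v^2>0$, and let $\sigma'\in\operatorname{Stab}^\dagger(\mathcal A_Y)$ be $v$-generic. Let $M=M_{\sigma'}(v)$, a hyper-Kähler manifold of dimension $2d$.*

1. *Every element of $S_d(Y)$ of the appropriate degree equals $c_3(E)$ for some $E\in M$. For very general $E$, we have $c_3(E)\notin S_{d-1}(Y)$.*
2. *If $c_3(E)\in S_i(Y)$ with $i\le d$, then the rational equivalence orbit of $E$ in $M$ contains a subvariety of dimension $d-i$. The converse holds when $\sigma'=\sigma$.*
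3. *For $0\le k\le d$, there is an algebraically coisotropic subvariety of codimension $k$ in $M$ with $k$-dimensional constant cycle fibers. Thus [V2, Conjecture 0.4] holds for $M$.*

**Method.** For very general $Y$ we argue by induction in the lattice $A_2$, using a two-out-of-three rule for orthogonal classes (§4). For arbitrary $Y$, we form extensions with very general objects of large class, whose Chern classes can afterwards be cancelled (§§5–6). Classes outside $A_2$ are compensated by Lagrangian families of self-dual objects (§7).

## 2. Cycles

For $\alpha\in\mathrm{CH}_1(Y)_{\mathbb Q}$ put $\bar\alpha=\alpha-(\deg\alpha)\,o$. Let $S_i$ be the set of sums $\bar\ell_1+\dots+\bar\ell_i$ with all $\ell_j$ special. We use the following facts from [SY].

- The notion of special line does not depend on the uniruled divisor (Lemma 1.1).
- $\mathrm{CH}_1(Y)$ is torsion-free, and $h\cdot\mathrm{CH}_2(Y)\subset\mathbb Z o$ (Lemmas 1.2 and 2.2).
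- $mS_i\subset S_i$ for all $m\in\mathbb Z$ (Proposition 1.6).
- Membership in $S_i(Y)$ passes from the very general fiber to every fiber in a smooth family of cubics (Lemma 1.7).
- $\bar\ell\in S_2$ for every line $\ell$ (§2.3).

Define
$$\gamma(E)=\overline{c_3(E)}=2\,\overline{\operatorname{ch}_3(E)}.$$
Then $\gamma$ is additive on triangles, is unchanged by twisting with $\mathcal O(1)$, and changes sign under the derived dual. Moreover, $c_3(E)\in S_i(Y)$ if and only if $\gamma(E)\in S_i$.

Call a map $f\colon T\to\mathrm{CH}_1(Y)_{\mathbb Q}$ from a smooth variety *algebraic* if it is induced by a class in $\mathrm{CH}^3(T\times Y)_{\mathbb Q}$. Applying that class to a fixed generator of $H^{3,1}(Y)$ gives a $2$-form $\omega_f$ on $T$.

We use two standard facts [V3, Chapter 10]. The zero set of $f$ is a countable union of closed subsets. By Mumford's theorem, $f=0$ implies $\omega_f=0$. Hence $\omega_f$ depends only on $f$, is additive in $f$, and commutes with pullback.

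**Lemma 2.1.** *There are a smooth projective surface $\Sigma$, an algebraic map $\beta$ on $\Sigma$, and a big and semiample effective divisor $R\subset\Sigma$ such that*
$$\beta(\Sigma)=S_1,\qquad \omega_\beta\ne0,\qquad \beta|_R=0 .$$

*Proof.* Let $\mathcal S,\mathcal Q$ be the tautological bundles on $F$, and let $g=c_1(\mathcal Q)$. The derivative of the equation of $Y$ gives a map $\mathcal Q\to\operatorname{Sym}^2\mathcal S^\vee$. It drops rank along the surface of lines of the second type, whose class is $5(g^2-c_2(\mathcal S))$ [H2, Chapters 2 and 6].

The $2$-form of $\ell\mapsto\bar\ell$ is the symplectic form $\omega$ of $F$. The class $c_2(\mathcal S)$ is that of the Lagrangian surface of lines in a hyperplane section. So $\omega\wedge\bar\omega$ has positive integral over the surface of second type lines, and some component of this surface is not Lagrangian. Let $\Sigma$ be a resolution of that component, and put $\beta(x)=-2\bar\ell_x$. Then $\omega_\beta\neq0$.

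On $\Sigma$, the image $I$ of $\mathcal Q\to\operatorname{Sym}^2\mathcal S^\vee$ is a pencil of binary quadrics. It has no base point because $Y$ is smooth. Its resultant therefore trivializes $(\det I)^{-2}\otimes(\det\mathcal S^\vee)^4$. Hence the rank two kernel $K$ has $c_1(K)=-g$ up to torsion.

The space $K_x$ determines a $\mathbb P^3$ containing $\ell_x$, on which the equation of $Y$ vanishes to order two along $\ell_x$. Its leading term is a map $\mathcal S\to\operatorname{Sym}^2K^\vee$. The resultant of this map is a section of $(\det\mathcal S)^{-2}\otimes(\det K)^{-4}$, which has class $6g$ (compare [GK]). Let $R$ be its zero locus.

If $x\in R$, some plane through $\ell_x$ either cuts out $3\ell_x$ or lies in $Y$. In both cases $\bar\ell_x=0$. Thus $R\neq\Sigma$, and $R$ has the required properties.

If $x\notin R$, each plane between $\ell_x$ and this $\mathbb P^3$ cuts out $2\ell_x+\ell'$ with $\ell'\ne\ell_x$. The lines $\ell'$ trace a rational curve in $F$ and satisfy $\bar\ell'=\beta(x)$. These curves sweep out a uniruled subvariety $D\subset F$ on which $\omega\ne0$, so $D$ is a divisor. The closure of the set of pairs $(x,\ell')$ surjects onto $\Sigma$ and onto $D$. Hence $\beta(\Sigma)=\{\bar\ell':\ell'\in D\}=S_1$. ∎

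Let $\beta_n\colon\Sigma^n\to S_n$ be the sum map. Its $2$-form is generically nondegenerate. The next two lemmas adapt arguments of Voisin [V1] and O'Grady [OG, Proposition 1.3], respectively.

**Lemma 2.2 (cancellation).** *Let $i\ge0$. If $z+\beta_n(x)\in S_{i+n}$ for very general $x\in\Sigma^n$, then $z\in S_i$.*

*Proof.* The condition defines a countable union of closed subsets of $\Sigma^n$, so it holds for all $x$. By induction we may assume $n=1$.

By countability, there is a smooth projective surface $\Sigma'$ with morphisms $x,y_0,\dots,y_i\colon\Sigma'\to\Sigma$ such that $x$ is surjective and
$$z+\beta\circ x=\sum_j\beta\circ y_j .$$
Then $\sum y_j^*\omega_\beta=x^*\omega_\beta\neq0$. So some $y_j$, say $y_0$, is surjective. The divisors $x^*R$ and $y_0^*R$ are big and nef, so they meet by the Hodge index theorem. Evaluating at a common point gives $z\in S_i$. ∎

**Lemma 2.3.** *Let $M$ be smooth and irreducible of dimension $2d$. Let $f$ be an algebraic map on $M$ with $\omega_f$ generically nondegenerate. The following are equivalent.*

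1. *$f(M)\subset S_d$.*
2. *$\beta_d(x)\in f(M)$ for very general $x\in\Sigma^d$.*
3. *$f=\beta_d$ on some closed irreducible $\Gamma\subset M\times\Sigma^d$ of dimension $2d$ dominating both factors.*

*If $M$ is proper, these conditions imply $f(M)=S_d$.*

*Proof.* Either (1) or (2) gives, by countability and taking hyperplane sections, a $\Gamma$ of dimension $2d$ that dominates one factor and on which $f=\beta_d$. The two forms have the same pullback to $\Gamma$. This pullback is generically nondegenerate, so $\Gamma$ dominates the other factor too. This proves (3).

Conversely, (3) clearly implies (2). It implies (1) because $\Gamma\to M$ is proper, hence surjective. If $M$ is proper, then $\Gamma\to\Sigma^d$ is also surjective. ∎

## 3. Stable objects

The Serre functor of $\mathcal A_Y$ is $[2]$. Let $N$ be its numerical Grothendieck group, with the even pairing $(\ ,\ )=-\chi$. We have
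$$d(a+c)=d(a)+d(c)+(a,c)-1.\tag{1}$$

The lattice $N$ contains a canonical sublattice $\Lambda\cong A_2$ whose orthogonal complement is negative definite. In topological K-theory, the orthogonal complement of $\Lambda$ is $H^4_{\rm prim}(Y,\mathbb Z)$ [AT]. For very general $Y$ we have $N=\Lambda$. A *root* is a vector of square $2$ in $\Lambda$.

By [BLMS, Proposition 9.10], we can normalize $\sigma=(Z,\mathcal P)$ so that $Z$ is the orthogonal projection onto $\Lambda_{\mathbb R}$, identified isometrically with $\mathbb C$. Thus $Z(N)\subset\Lambda^*$. Put $|v|=|Z(v)|$. The class $v$ of a stable object $E$ satisfies
$$d(E)=d(v),\qquad -2\le v^2\le|v|^2,\qquad |v|^2\ge 2/3 .$$
Only finitely many such classes have $|v|$ below a given bound.

The *stable factors* of an object are the Jordan–Hölder factors of its Harder–Narasimhan factors. We write $\phi$ for phases, and $a,b,c,u$ for the classes of objects $A,B,C,U$. If the phases of two stable objects differ by less than $1$, their Ext groups lie in degrees $0,1,2$.

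We use the following results.

**(M1)** [BLMNPS, Theorems 21.24, 29.2 and 31.1] Stability and semistability are open in families. Semistable objects of class $v$ have a proper good moduli space $\overline M(v)$, which is nonempty if $v^2\ge-2$ and $Z(v)\neq0$. The stable locus $M(v)$ is smooth of dimension $2d(v)$ and has a twisted universal family $\mathcal E$. A simple object without negative self-extensions deforms along any family of cubics in which its class remains Hodge.

**(M2)** [BLMNPS, Theorems 21.25 and 29.2] Suppose $v$ is primitive, $M(v)\neq\emptyset$, and $M(v)=\overline M(v)$. Then $M(v)$ is a projective hyper-Kähler manifold of $K3^{[d(v)]}$-type, or a point if $d(v)=0$. For $v^2>0$, the map $\theta(w)=c_1(R\mathrm{Hom}(w,\mathcal E))$ is a Hodge isometry from $v^\perp\subset K_{\rm top}(\mathcal A_Y)$ onto $H^2(M(v),\mathbb Z)$. For $v^2=0$, replace $v^\perp$ by $v^\perp/\mathbb Zv$. The same holds for any $v$-generic $\sigma'\in\operatorname{Stab}^\dagger(\mathcal A_Y)$. For $\sigma$ itself and $0\ne w\in\Lambda\cap v^\perp$, one of $\pm\theta(w)$ is ample.

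**(M3)** [BLMNPS], [LPZ2], [Sa] Let $v^2>0$, and let $\sigma'\in\operatorname{Stab}^\dagger(\mathcal A_Y)$ be $v$-generic. Then $\overline M_{\sigma'}(v)$ is irreducible of dimension $2d(v)$, with dense stable locus. On a projective resolution $\widetilde M$, the holomorphic $2$-forms are the multiples of one generically nondegenerate form.

**(M4)** [BM], [BLMNPS, §21] Every complete curve in a moduli space of semistable objects is induced, after a finite cover, by a family $\mathcal C$ of semistable objects over a smooth projective curve $T$. If $T\to\overline M(c)$ is nonconstant and $A$ has class $0\ne a\in\Lambda\cap c^\perp$, the positivity lemma gives $\chi(T,R\mathrm{Hom}(A,\mathcal C))\neq0$.

**(M5)** [LPZ1, Theorem 1.1] For a line $\ell$, let $P_\ell\in\mathcal A_Y$ be the unique nonsplit extension $\mathcal O(-1)[1]\to P_\ell\to I_\ell$. It is stable, its class $\lambda_0$ is a root, and $\ell\mapsto P_\ell$ identifies $F$ with $M(\lambda_0)$.

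We normalize $\phi(P_\ell)=0$. Note that $\gamma(P_\ell)=-2\bar\ell\in S_2$.

**Lemma 3.1.** *In (M3), the map $\gamma$ on $\widetilde M$ is algebraic, and $\omega_\gamma$ is generically nondegenerate.*

*Proof.* The map is well defined because $\gamma$ is additive. Over the stable locus it is induced by a cycle coming from a quasi-universal family. The closure of this cycle defines an algebraic map $\gamma'$ on $\widetilde M$.

Any point lies on a complete curve meeting the stable locus. By (M4), both $\gamma$ and $\gamma'$ are algebraic on a cover of this curve. They agree generically, hence everywhere.

By (M3), it remains to show $\omega_\gamma\ne0$. For primitive $v$ this follows from (M2). For $v=mv_0$ with $v_0$ primitive, pull back to a variety dominating the locus of the objects $E^{\oplus m}$, with $E\in M_{\sigma'}(v_0)$. There $\gamma=m\gamma(E)$, so the form is nonzero. ∎

The next reduction is the one used in [SYZ].

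**Lemma 3.2.** *If Theorem A holds for all stable objects of $\mathcal A_Y$, it holds for all objects.*

*Proof.* If $E'\to E\to E''$ is a triangle with $\operatorname{Hom}(E',E'')=0$, then $d(E')+d(E'')\le d(E)$. This is Mukai's lemma [BLMS, Appendix A]. So the theorem for $E'$ and $E''$ implies it for $E$. Harder–Narasimhan filtrations therefore reduce us to semistable $E$.

Choose a stable subobject $G\subset E$ of the same phase. Let $E'$ be the largest subobject all of whose stable factors are $G$. Then $\operatorname{Hom}(E',E/E')=0$. So we may assume that $E$ has $m$ stable factors, all isomorphic to $G$.

Now $\gamma(E)=m\gamma(G)\in S_{d(G)}$. If $d(G)=0$ we are done. Otherwise $[G]^2\ge0$, and
$$2d(E)=m^2[G]^2+2\hom(E,E)\ge2d(G).\qquad∎$$

Let $A,C$ be stable with $0<|\phi(A)-\phi(C)|<1$. A *gluing* of $A$ and $C$ is a nonsplit extension $B$ in which the object of smaller phase is the subobject. By Serre duality, a gluing exists exactly when $\operatorname{Ext}^1(C,A)\ne0$.

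The stable factors $B_i$ of a gluing have phases strictly between $\phi(A)$ and $\phi(C)$. Indeed, a stable subobject of the larger phase, or a stable quotient of the smaller phase, would split the extension. Hence
$$Z(b_i)=s_iZ(a)+t_iZ(c),\qquad s_i,t_i>0,\qquad \sum s_i=\sum t_i=1.\tag{2}$$

## 4. Classes in $\Lambda$

Until Corollary 4.4, assume $N=\Lambda$. Then $\sigma$ is generic for every class. For $v\neq0$, put $V(v)=\gamma(\overline M(v))$. Call $v$ *good* if $V(v)\subset S_{d(v)}$. By Lemmas 2.3 and 3.1, equality then holds. A class $v$ is good if and only if $-v$ is.

Induction through extensions in a rank two lattice also appears in [LLPZ].

**Lemma 4.1.** *Let $E_1,\dots,E_n$ be stable, with phases in a closed interval of length $\frac12$. Suppose at least one phase lies in the interior. Then $\sum\gamma(E_j)\in V(\sum[E_j])$.*

*Proof.* If all phases agree, take the direct sum. Otherwise, choose one object with interior phase and another with a different phase. Their classes form an acute angle, so $\chi<0$ and $\operatorname{Ext}^1\ne0$.

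Replace these two objects by the stable factors of a gluing. This preserves the hypothesis and both sums. By (2), it strictly decreases $\sum|[E_j]|$. That quantity takes only finitely many values below any bound, so the process stops. ∎

**Proposition 4.2.** *Let $a,c\neq0$ satisfy $(a,c)\in\{0,1\}$, and let $c$ be good. Then $a$ is good if and only if $a+c$ is good.*

*Proof.* Put $n=d(c)+(a,c)-1$, so that $d(a+c)=d(a)+n$. It suffices to prove
$$V(a)+\beta_n(y)\subset V(a+c)\qquad\text{for very general }y\in\Sigma^n.\tag{3}$$
Indeed, Lemma 2.3 then gives "only if", and Lemma 2.2 gives "if".

If $(a,c)=1$, then $V(c)=S_n$. The two classes form an acute angle, so (3) follows from Lemma 4.1.

Suppose $(a,c)=0$, so that $n=d(c)-1$. Take the correspondence $\Gamma$ of Lemma 2.3 for $c$. Its fiber over a general $y\in\Sigma^n$ gives a smooth projective surface $\Sigma'$. This surface maps onto $\Sigma$, and maps generically finitely onto a surface in $\overline M(c)$.

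The pullback of $R$ to $\Sigma'$ has positive self-intersection. So it is not entirely contracted in $\overline M(c)$. We obtain a complete curve in $\overline M(c)$ on which $\gamma=\beta_n(y)$.

Let $A$ be semistable of class $a$, and let $A_1$ be a stable factor. By (M4), some object $C$ on this curve has $R\mathrm{Hom}(A_1,C)\ne0$. The same then holds for some stable factor $C_1$ of $C$. After an even shift, the phases of $A$ and $C$ differ by $\frac12$. Since $\chi(A_1,C_1)=0$, we get $\operatorname{Ext}^1(A_1,C_1)\neq0$.

In the list of stable factors of $A\oplus C$, replace $A_1$ and $C_1$ by the stable factors of a gluing. Lemma 4.1 now applies and gives (3). ∎

**Proposition 4.3.** *If $N=\Lambda$, every nonzero class is good. Hence Theorem A holds for $Y$.*

*Proof.* The class $\lambda_0$ is good by (M5). The autoequivalence $\mathsf O=L_{\mathcal O}(-\otimes\mathcal O(1))$ preserves $\gamma$ and permutes the three pairs of opposite roots cyclically [H1]. When $N=\Lambda$, every object with $d(E)=2$ is stable [BLMS, Appendix A]. So $\ell\mapsto\mathsf O^jP_\ell$ is an injective morphism $F\to M(\mathsf O^j\lambda_0)$ between irreducible projective fourfolds, and is therefore surjective. Thus all roots are good.

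Call $(\lambda,\mu)$ a *frame* if $\lambda$ is a root, $\mu\perp\lambda$, and $\mu^2=6$. Every root, and every vector of square $6$, belongs to a frame.

There are three roots with sum zero, so each $v\in\Lambda$ pairs evenly with some root. Hence $v=x\lambda+y\mu$ with $x,y\in\mathbb Z$ in some frame. By Proposition 4.2, $v$ is good as soon as its nonzero summands $x\lambda$ and $y\mu$ are.

It remains to treat $m\lambda$ and $m\mu$ for $m\ge1$. We use induction on the square, in all frames at once. The vectors $\lambda'=(\lambda+\mu)/2$ and $\mu'=(3\lambda-\mu)/2$ form another frame, and
$$x\lambda+y\mu=\frac{x+3y}2\,\lambda'+\frac{x-y}2\,\mu'.$$

Two cases are handled directly.

- The class $\mu=\lambda'+(\lambda'-\lambda)$ is a sum of two roots with pairing $1$. So it is good.
- We have $3\lambda=\lambda'+w$ with $(\lambda',w)=1$ and $w^2=14$. In a suitable frame $w$ has coordinates $(2,1)$, so $w$ is good by induction. Hence $3\lambda$ is good.

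The remaining cases use the following identities.

| Class | Identity |
|---|---|
| $m\lambda$, $m$ even | $m\lambda=\frac m2\lambda'+\frac m2\mu'$ |
| $m\lambda$, $m\ge5$ odd | $m\lambda+\mu=\frac{m+3}2\lambda'+\frac{m-1}2\mu'$ |
| $m\mu$, $m$ even | $m\mu=\frac{3m}2\lambda'-\frac m2\mu'$ |
| $m\mu$, $m\ge3$ odd | $m\mu-\lambda=\frac{3m-1}2\lambda'-\frac{m+1}2\mu'$ |

In each row, both summands on the right have smaller square than the class in the first column. So the left side of the identity is good. In the odd cases, apply Proposition 4.2 once more, with $c=\mu$ or $c=-\lambda$.

Theorem A for $Y$ now follows from Lemma 3.2. ∎

From now on $Y$ is arbitrary.

**Corollary 4.4.** *If $E$ is stable for some stability condition and $[E]\in\Lambda$, then $\gamma(E)\in S_{d(E)}$.*

*Proof.* Classes in $\Lambda$ remain Hodge in every deformation of $Y$. By (M1), $E$ extends to a family of simple objects with the same value of $d$, over a curve of cubics whose very general member has $N=\Lambda$. Apply Proposition 4.3 and specialize. ∎

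## 5. Generic objects of large class

For each $0\neq c\in\Lambda$, fix a $c$-generic $\sigma'$ close to $\sigma$. We choose it so that the $P_\ell$ remain stable and all $\sigma'$-semistable objects of class $c$ are $\sigma$-semistable. A *generic object* of class $c$ is a very general point $C$ of $\overline M_{\sigma'}(c)$, up to even shift. Generic objects have three properties.

**(G1)** *If $i\geq0$ and $z+\gamma(C)\in S_{i+d(c)}$ for all generic $C$, then $z\in S_i$.*

This combines Corollary 4.4 with Lemmas 3.1, 2.3 and 2.2.

**(G2)** *If $\gamma(C)=\sum\pm\gamma(E_j)$ with all $E_j$ stable, then $\sum d(E_j)\ge d(c)$.*

There are countably many choices of classes and signs. For each, the relation defines a countable union of subvarieties of $M_{\sigma'}(c)\times\prod M([E_j])$. If one of these dominates the first factor, comparing ranks of $2$-forms gives $2d(c)\le\sum2d(E_j)$. We take $C$ outside the images of the others.

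**(G3)** *If $|c|$ is large, then $C$ is $\sigma$-stable.*

We use an elementary inequality. If $n\ge2$, $\sum_{i=1}^n t_i=1$, and all $t_i\ge\kappa/|c|>0$, then
$$|c|^2\sum t_i^2=|c|^2-|c|^2\sum t_i(1-t_i)\le|c|^2-n\kappa(|c|-\kappa).\tag{4}$$
Suppose $C$ has $n\ge2$ stable factors $C_i$. Then $Z(C_i)=t_ic$, and (4) applies with $\kappa=\sqrt{2/3}$. For large $|c|$ we get
$$2\sum d(C_i)\le|c|^2\sum t_i^2+2n<2d(c),$$
contradicting (G2).

**Lemma 5.1.** *Fix $a\in N$. Let $c\in\Lambda$ satisfy $(a,c)\le0$, with $|c|$ large in terms of $a$. Let $B$ be a gluing of a stable object $A$ of class $a$ and a generic object $C$ of class $c$. Then $B$ is stable, and $(a,c)\ge1-2d(a)$.*

*Proof.* Let $B_1,\dots,B_n$ be the stable factors of $B$. By (G2),
$$\sum d(b_i)\ge d(c)-d(a).\tag{5}$$

In (2) we have $t_i=\det(Z(a),Z(b_i))/\det(Z(a),c)$. Since $Z(N)\subset\Lambda^*$, this gives $t_i\ge\kappa/|c|$ with $\kappa>0$ depending only on $a$. Since $(a,c)\le0$, we also have $|b_i|^2\le s_i^2|a|^2+t_i^2|c|^2$.

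If $n\ge2$, then (4) gives
$$2\sum d(b_i)\le|a|^2+|c|^2-n\bigl(\kappa(|c|-\kappa)-2\bigr).$$
This contradicts (5) for large $|c|$. So $n=1$, and (1) and (5) give the stated inequality. ∎

**Corollary 5.2.** *Fix $u\in N$, and let $(u,c)$ be sufficiently large and positive in terms of $u$. Let $C$ be generic of class $c$, and let $U$ be any stable object of class $u$ with $|\phi(U)-\phi(C)|<1$. Then $\operatorname{Ext}^i(C,U)=0$ for $i\ne1$.*

*Proof.* It suffices to show $\operatorname{Hom}(U,C)=\operatorname{Hom}(C,U)=0$. If the phases agree, this holds because $U$ and $C$ are stable and nonisomorphic. Otherwise, a nonzero map gives a gluing of $C$ with $U[1]$ or $U[-1]$. Lemma 5.1 then gives $(u,c)\le2d(u)-1$, a contradiction. ∎

## 6. Families with constant Chern class

We first prove Theorem B for certain classes in $\Lambda$.

**Proposition 6.1.** *Let $a\in\Lambda$ be primitive in $\Lambda^*$. If $\gamma$ has constant value $z$ on a subvariety $W\subset M(a)$ of dimension $k$, with $1\le k\le d(a)$, then $z\in S_{d(a)-k}$.*

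*Proof.* Since $Z(a)$ is primitive in $\Lambda^*$, every semistable object of class $a$ is stable. So (M2) applies. We may assume $W$ is closed. Choose a smooth projective variety $W'$, generically finite over $W$, that carries an untwisted universal family $\mathcal E$.

Since $(a,\Lambda)=\mathbb Z$, there is $c'\in\Lambda$ with $(a,c')=1-k$. Let $w\in\Lambda$ be a positive real multiple of $\sqrt{-1}\,a$, and put $c=c'+tw$ with $t\gg0$. Let $C$ be generic of class $c$, shifted so that $0<\phi(C)-\phi(A)<1$ for $A\in W$.

The Chern character of $R\mathrm{Hom}(C,\mathcal E)$ in $H^*(W',\mathbb Q)$ is affine-linear in $t$. Hence
$$\int_{W'}c_k\bigl(R\mathrm{Hom}(C,\mathcal E)\bigr)=\frac{t^k}{k!}\int_{W'}\theta(w)^k+O(t^{k-1}).$$
This is nonzero for $t\gg0$, because one of $\pm\theta(w)$ is ample.

For $A\in W$, the complex $R\mathrm{Hom}(C,A)$ lies in degrees $1$ and $2$, and has Euler characteristic $k-1$. If $\operatorname{Ext}^1(C,A)$ vanished for all $A\in W$, then $R\mathrm{Hom}(C,\mathcal E)[2]$ would be a vector bundle of rank $k-1$. Its $k$-th Chern class would vanish, a contradiction.

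So $C$ has a gluing $B$ with some $A\in W$. By Lemma 5.1, $B$ is stable. By Corollary 4.4 and (1),
$$z+\gamma(C)=\gamma(B)\in S_{d(a)-k+d(c)}.$$
Now apply (G1). ∎

Call $\psi\in\mathbb R$ an *irrational phase* if the line $\mathbb Re^{i\pi\psi}$ meets $\Lambda^*$ only in $0$. Since $\sqrt{-3}\,\Lambda^*\subset\Lambda^*$, no stable object then has phase in $\psi+\frac12\mathbb Z$.

Write $c\rightsquigarrow\psi$ when $c$ runs through a sequence in $\Lambda$ with $|c|\to\infty$ and $c/|c|\to e^{i\pi\psi}$. We then shift generic objects so that $\phi(C)\to\psi$. For a fixed stable $U$ with $|\phi(U)-\psi|<\frac12$, we have $(u,c)\to+\infty$. So Corollary 5.2 eventually applies to $U$.

**Lemma 6.2.** *Let $\psi$ be an irrational phase. Fix $A\ne0$ whose stable factors have phases in $(\psi-\frac12,\psi)$, and let $c\rightsquigarrow\psi$. Eventually, for every generic $C$, a general $\epsilon\in\operatorname{Ext}^1(C,A)$ defines a stable extension $A\to B\to C$.*

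*Proof.* All constants below are independent of $c$, $C$ and $\epsilon$.

*Step 1: all stable factors of $B$ but one are bounded.* Let $B_1,\dots,B_n$ be the stable factors. Put $m_i=|b_i|$ and $m=\sum m_i$, and suppose $m_1$ is the largest. The phases lie in a fixed interval of length less than $\frac12$. So for some $\kappa>0$,
$$|b|^2\ge\sum m_i^2+\kappa\sum m_i(m-m_i)\ge\sum m_i^2+\tfrac\kappa2\,m(m-m_1).$$

By (G2), $\sum m_i^2+2n\ge|c|^2-O(1)$. We also have
$$|b|^2=|c|^2+O(|c|),\qquad m\ge|b|,\qquad n\le1+2(m-m_1).$$
Together these give $(m-m_1)(\frac\kappa2|b|-4)\le O(|c|)$. Hence $m-m_1=O(1)$.

So $b_2,\dots,b_n$ lie in a fixed finite set. Their phases are at most $\phi(C)$ and differ from $\psi$. Eventually they are therefore less than $\psi-\eta$ for a fixed $\eta>0$, while $\phi(B_1)\to\psi$.

Suppose $B$ is not stable. A stable quotient of minimal phase gives a nonzero map $B\to U$, where $u$ lies in this finite set and $\psi-\frac12<\phi(U)<\phi(C)$. Since $\operatorname{Hom}(C,U)=0$, the restriction $f\colon A\to U$ is nonzero. Moreover, $\epsilon$ lies in the kernel of
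$$f_*\colon\operatorname{Ext}^1(C,A)\to\operatorname{Ext}^1(C,U).$$

*Step 2: these kernels do not fill $\operatorname{Ext}^1(C,A)$.* The possible pairs $(U,f)$ are parametrized by a scheme $H$ of finite type, independent of $c$. Let $K,I,Q$ be the kernel, image and cokernel of $f$ in the abelian category $\mathcal P((\psi-\frac12,\psi+\frac12])$.

The mass of an object, meaning the sum of $|Z|$ over its stable factors, is subadditive in triangles [Ik, Proposition 3.3]. So $K,I,Q$ have bounded mass, and the classes of their stable factors lie in a fixed finite set.

By Corollary 5.2, $R\mathrm{Hom}(C,-)$ is eventually concentrated in degree $1$ on all these objects. So $f_*$ is a surjection onto $\operatorname{Ext}^1(C,I)$ followed by an injection. Its rank is $(c,[I])$, which tends to infinity uniformly on $H$. Once this rank exceeds $\dim H$, a general $\epsilon$ lies in none of the kernels. ∎

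A *packet* is an irreducible locally closed subset $W\subset M(v)$, of fixed phase, on which $\gamma$ is constant, together with an integer $\delta\ge0$ such that $\dim W\ge d(v)-\delta$. We call $v$ its *class*, the constant $z$ its *value*, and $\delta$ its *defect*. Theorem B asserts that $z\in S_\delta$.

**Lemma 6.3.** *Take $r\in\{1,2\}$ packets $(W_j,v_j,z_j,\delta_j)$ with distinct phases in $(\psi-\frac12,\psi)$, where $\psi$ is an irrational phase. Let $c\rightsquigarrow\psi$. Eventually, for every generic $C$, there is a packet with*
$$\text{class }\ b=c+\sum v_j,\qquad\text{value }\ \gamma(C)+\sum z_j,\qquad\text{defect }\ d(c)+\sum\delta_j .$$
*Its phase tends to $\psi$.*

*Proof.* Suppose $r=2$, and that $W_1$ has the larger phase. For $A_j\in W_j$ we have $\operatorname{Hom}(A_1,A_2)=0$. Pass to an étale cover of a dense open subset of $W_1\times W_2$, on which universal families exist and $p=\hom(A_2,A_1)$ is constant. Then $\operatorname{ext}^1(A_2,A_1)=p+(v_1,v_2)$.

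Let $T$ be the irreducible variety of triples $(A_1,A_2,\xi)$ with $\xi\in\operatorname{Ext}^1(A_2,A_1)$. It carries a family of extensions $A_1\to A\to A_2$.

By Corollary 5.2, eventually $\operatorname{Hom}(A,C)=0$ for all these $A$, and the spaces $\operatorname{Ext}^1(C,A)$ form a vector bundle of rank $(c,v_1+v_2)$ on $T$. Apply Lemma 6.2 to one fixed point of $T$. By openness of stability, a dense open subset $T'$ of the total space parametrizes stable objects $B$. They all satisfy $\gamma(B)=\gamma(C)+z_1+z_2$.

We bound the fibers of $T'\to M(b)$. Since $\operatorname{Ext}^{\le0}(A,C)=0$, the object $B$ determines $A$, and determines $\epsilon$ up to $\operatorname{Aut}(A)$. Likewise, $A$ determines $A_1$ and $A_2$, and determines $\xi$ up to a scalar. We have $\dim\operatorname{Aut}(A)\le p+1$ if $\xi\ne0$, and $\dim\operatorname{Aut}(A)=p+2$ if $\xi=0$. In both cases the fiber has dimension at most $p+2$.

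So the image has dimension at least
$$\dim W_1+\dim W_2+(v_1,v_2)+(c,v_1+v_2)-2\ \ge\ d(b)-d(c)-\delta_1-\delta_2,$$
by (1).

For $r=1$, take $A=A_1$. The fibers have dimension at most $1$, so the image has dimension at least $\dim W_1+(c,v_1)-1\ge d(b)-d(c)-\delta_1$. ∎

**Proposition 6.4.** *If packets $(W_j,v_j,z_j,\delta_j)$, $1\le j\le n$, satisfy $\sum v_j\in\Lambda$, then $\sum z_j\in S_{\sum\delta_j}$.*

*Proof.* By (G1), it suffices to prove the claim after replacing one or two packets by the packet of Lemma 6.3, for one class $c$ and all generic $C$. We use induction on $n$.

Let $n=1$. The vectors of $\Lambda$ that are primitive in $\Lambda^*$ have dense directions. To see this, choose a basis $e_1,e_2$ of $\Lambda^*$ with $\Lambda=\langle3e_1,e_2\rangle$, and consider $\pm3^je_1+ye_2$ with $j\geq1$ and $3\nmid y$.

We can therefore apply Lemma 6.3 with $a=v_1+c$ primitive in $\Lambda^*$. The new packet has dimension at least
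$$k=d(a)-d(c)-\delta_1=d(v_1)-\delta_1+(v_1,c)-1,$$
which is eventually positive. Apply Proposition 6.1 to a $k$-dimensional subvariety.

Let $n\ge2$, and let $\phi_j$ be the phases. After an even shift, $\phi_1\le\phi_2$. Lemma 6.3 with $r=1$ lets us raise $\phi_1$ by an amount in $(\frac14,\frac12)$. After a bounded number of such replacements, $0<\phi_1-\phi_2<\frac12$. Lemma 6.3 with $r=2$ then reduces $n$ by one. ∎

## 7. Self-dual objects

It remains to realize every class of $N/\Lambda$ as a sum of classes of packets with value $0$ and defect $0$. We use fixed loci of antisymplectic involutions. Such loci give constant cycle Lagrangians for Gushel–Mukai varieties in [FGLZ].

Put $\mathbb DE=R\mathcal Hom(E,\mathcal O(-1))$. By Serre duality on $Y$, this is an involutive anti-autoequivalence of $\mathcal A_Y$. It satisfies $\gamma(\mathbb DE)=-\gamma(E)$ and $d(\mathbb DE)=d(E)$.

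We have $\mathbb DP_\ell\cong P_\ell[-1]$. Indeed, $\mathbb DI_\ell$ has cohomology sheaves $\mathcal O(-1)$ in degree $0$ and $\mathcal O_\ell$ in degree $2$. In the triangle $\mathbb DI_\ell\to\mathbb DP_\ell\to\mathcal O[-1]$, the connecting map $\mathcal O\to\mathcal O_\ell$ is the extension class, so it is nonzero. Thus $(\mathbb DP_\ell)[1]$ is an extension of $I_\ell$ by $\mathcal O(-1)[1]$. It is nonsplit because it lies in $\mathcal A_Y$.

On $K_{\rm top}(\mathcal A_Y)$, the functor $\mathbb D$ acts as an isometry that fixes $H^4_{\rm prim}(Y)$ and negates $\lambda_0$. It preserves the rank of complexes, which is a nonzero linear form on $\Lambda$. So it is not $-1$ on $\Lambda$. Hence $\mathbb D$ acts as the reflection in $\lambda_0$, and $Z(\mathbb Dv)=-\overline{Z(v)}$.

**Proposition 7.1.** *For all $\phi$, we have $\mathbb D\,\mathcal P(\phi)=\mathcal P(-1-\phi)$.*

*Proof.* The slicing $\mathcal P'(\phi)=\mathbb D\,\mathcal P(-1-\phi)$ defines a stability condition $\tau$ with central charge $Z$. Each $P_\ell$ is $\tau$-stable of phase $0$. We must show $\tau=\sigma$.

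Let $C$ be generic of class $t\lambda_0$ and $\sigma$-phase $0$. Being $\tau$-semistable of phase $0$ is an open condition. It holds for all objects over the point $[P_\ell^{\oplus t}]$ of the irreducible space $\overline M_{\sigma'}(t\lambda_0)$. The map from the moduli stack to its good moduli space is closed, so the condition holds for $C$.

Property (G2) also holds for $\tau$-stable objects $E_j$, by applying $\mathbb D$ to them. Therefore the proofs of (G3), Lemma 5.1 and Corollary 5.2 apply to $\tau$ and $C$. For a fixed object $U$ that is stable of phase $\rho$ for either $\sigma$ or $\tau$, and for $t\gg0$, we obtain
$$\operatorname{Hom}(C,U)=0\ \text{ if }\rho<\tfrac12,\qquad\operatorname{Hom}(C,U)\ne0\ \text{ if }\tfrac12<\rho<\tfrac32.\tag{6}$$

Let $0\ne E\in\mathcal P(\phi)$, and let $\rho$ be its largest $\tau$-phase. We claim that $\rho<\phi+1$. After a shift, $\frac12\le\rho<\frac32$. Take a triangle $U\to E\to E'$, with $U$ $\tau$-stable of phase $\rho$ and all $\tau$-phases of $E'$ at most $\rho$.

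- Suppose $\rho>\frac12$. By (6), $\operatorname{Hom}(C,U)\ne0$ and $\operatorname{Hom}(C,E'[-1])=0$. So $\operatorname{Hom}(C,E)\ne0$, and (6) gives $\phi\ge\frac12$.
- Suppose $\rho=\frac12$. Then $u\perp\lambda_0$, and $\theta(u)\ne0$ on $F$ by (M2). So $R\mathrm{Hom}(P_\ell,U)\ne0$ for some $\ell$. This complex lies in degrees $0,1$ and has $\chi=0$, so $\operatorname{Hom}(P_\ell,U)\ne0$. Since $\operatorname{Hom}(P_\ell,E'[-1])=0$, we get $\operatorname{Hom}(P_\ell,E)\ne0$. Hence $\phi\ge0$.

This proves the claim. The argument is symmetric in $\sigma$ and $\tau$, and applying $\mathbb D$ gives the corresponding lower bounds. Thus
$$\mathcal P(\phi)\subset\mathcal P'((\phi-1,\phi+1)),\qquad\mathcal P'(\phi)\subset\mathcal P((\phi-1,\phi+1)).$$

We finish as in [Br, Lemma 6.4]. For $E\in\mathcal P(\phi)$, take the triangle $E_+\to E\to E_-$ with $E_+\in\mathcal P'((\phi,\phi+1))$ and $E_-\in\mathcal P'((\phi-1,\phi])$. The $\sigma$-phases of $E_-[-1]$ are less than $\phi$, so $E_+\in\mathcal P((\phi-1,\phi])$.

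If $E_+\neq0$, then $Z(E_+)$ lies in two disjoint half-planes. So $E_+=0$. The value of $Z(E)$ now forces $E\in\mathcal P'(\phi)$. By symmetry, $\mathcal P=\mathcal P'$. ∎

**Proposition 7.2.** *Every $v\in N$ is congruent modulo $\Lambda$ to a sum of classes of packets with value $0$ and defect $0$.*

*Proof.* Since $(\lambda_0,\Lambda)=\mathbb Z$, we may assume $v\perp\lambda_0$. Adding a large vector of $\Lambda\cap\lambda_0^\perp$, we may also assume $v^2>0$ and $Z(v)\in-i\,\mathbb R_{>0}$. By (M1), $v$ is the class of an object of $\mathcal P(-\frac12)$.

By induction on $|v|$, it is a sum of classes $e$ of objects of $\mathcal P(-\frac12)$ for which $M(e)=\overline M(e)$. Such a class $e$ is primitive. Otherwise $e=me_0$ with $m\ge2$ and $e_0^2\ge0$, and a direct sum would be strictly semistable. So (M2) applies to $e$.

By Proposition 7.1, $\mathbb D$ induces an involution $\iota$ of $M(e)$ with $\gamma\circ\iota=-\gamma$. Hence $\iota$ is antisymplectic. Every component of its fixed locus therefore has dimension $d(e)$, and $\gamma=0$ on it. It remains to show that the fixed locus is nonempty.

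This is clear if $d(e)=0$. Otherwise, dualizing the universal family gives, for $w\in e^\perp$,
$$\iota^*\theta(w)=-\theta(\mathbb Dw)=-\theta(w)+(w,\lambda_0)\,\theta(\lambda_0).$$
One of $\pm\theta(\lambda_0)$ is an ample class of square $2$.

If $d(e)=1$, then $M(e)$ is a K3 surface, and the Lefschetz number of $\iota$ is $2+1-21\ne0$.

If $d(e)\ge2$, automorphisms of $M(e)$ act faithfully on $H^2$. So $\iota$ is the involution associated with this polarization of square $2$. By [FMOS, Main Theorem], the number of components of its fixed locus equals the divisibility of the polarization. In particular, it is positive. ∎

## 8. Proofs of the theorems

**Proof of Theorem B.** The subvariety gives a packet of class $v$, value $z$ and defect $i$. Proposition 7.2, applied to $-v$, supplies further packets of value $0$ and defect $0$ such that the total class lies in $\Lambda$. Proposition 6.4 gives $z\in S_i$. ∎

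**Proof of Theorem A.** For stable $E$, apply Theorem B to the point $E$, with $i=d(E)$. Lemma 3.2 gives the general case. ∎

**Proof of Theorem C.** Theorem A and Lemmas 3.1 and 2.3 give $\gamma(M)=S_d$. If $\gamma(E)\in S_{d-1}$ held on a subset of $M$ not contained in a countable union of proper subvarieties, then $\omega_\gamma$ would have rank at most $2d-2$. This proves (1).

Two points of $M$ are rationally equivalent if and only if they have the same $\gamma$. This is the theorem of Marian and Zhao [MZ], in its form for $\mathcal A_Y$ (see [SY, §3]). It holds because the class of the point $E$ is $c_{2d}(-R\mathrm{Hom}(E,\mathcal E))$, and $\operatorname{ch}(E)\in\mathrm{CH}^*(Y)_{\mathbb Q}$ is determined by $v$ and $\gamma(E)$. The converse in (2) is therefore Theorem B.

By Lemma 2.3, there is a smooth projective $\Gamma$ with generically finite surjections $p\colon\Gamma\to M$ and $q\colon\Gamma\to\Sigma^d$ such that $\gamma\circ p=\beta_d\circ q$. Put $k=d-i$. For $y\in\Sigma^i$, consider the classes
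$$p_*q^*[R^k\times\{y\}]\qquad\text{and}\qquad p_*q^*[R^k\times\Sigma^i].$$

Both have positive degree against an ample class on $M$. To see this, replace $y$ by a general point, and each copy of $R$ by a general member of a base-point-free multiple. The preimages in $\Gamma$ then have the expected dimension and meet the open set where $p$ is quasi-finite.

By refined pullback, the two classes are supported on
$$p\bigl(q^{-1}(R^k\times\{y\})\bigr)\qquad\text{and}\qquad p\bigl(q^{-1}(R^k\times\Sigma^i)\bigr).$$
So these sets have dimension at least $k$ and $2d-k$, respectively.

On the first set $\gamma=\beta_i(y)$. Since $y$ is arbitrary, this proves (2).

On the second set $\gamma$ takes values in $S_i$. By (2), each of its points has an orbit of dimension at least $k$. By [V2, Theorem 0.7], a subvariety of codimension $k$ with this property is algebraically coisotropic, with $k$-dimensional constant cycle fibers. This proves (3). ∎
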